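\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ms}{m^*}
\newcommand{\Po}{\mathrm{Po}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Friedgut's Theorem for Adaptive Random Graph Processes\\ with Bounded Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an adaptive random graph process, a player is repeatedly offered a random set of edges and keeps one of them, aiming to satisfy a monotone increasing property as early as possible. We extend the sharp threshold theorem of Friedgut, Bourgain and Hatami to optimal play in every such process whose offers have bounded size. This gives a necessary and sufficient condition: the threshold fails to be sharp exactly when some graph of bounded size, which has a constant chance of arising at random, helps the player more than a constant proportion of extra steps.

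In the Achlioptas process, it follows that a graph property can fail to have a sharp threshold only at a rational power of $n$. In particular, $K_r$-factors, bounded-degree spanning trees and bounded diameter all have sharp thresholds. The bound on the offers cannot be removed: the dichotomy between local and global properties that MacRury and Surya (RSA, 2024) suggested for the semi-random graph process is false.
\end{abstract}

\section{Introduction}

Let $E$ be the edge set of the complete graph on $[n]$, and let $\D$ be a distribution on non-empty subsets of $E$. The \textbf{$\D$-process} of MacRury and Surya \cite{MS} is the following game. In step $t\ge1$, an \textbf{offer} $X_t$ is drawn from $\D$, independently of the past. The player sees $X_t$ and adds one edge $y_t\in X_t$ to their graph. Their goal is to satisfy a given monotone increasing property $\cP$ quickly. We call $\D$ \textbf{$k$-bounded} if every offer has at most $k$ edges. The main example is the \textbf{Achlioptas process} \cite{BF}, in which an offer consists of $k$ uniformly random edges of $E$. For $k=1$ this is the Erd\H{o}s--R\'enyi process with repetitions. In the \textbf{semi-random graph process} \cite{BHKPSS}, an offer consists of all edges at a uniformly random vertex, and so the offers are not bounded.

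Graphs may have multiple edges, and we treat them as multisets on $E$. We write $G+H$ for the multiset sum and $|G|$ for the number of edges. A \textbf{strategy} may use the whole history of the game and private randomness. Let $V(G,t)$ be the maximum, over all strategies, of the probability that $\cP$ holds after $\lfloor t\rfloor$ steps when the initial graph is $G$. The player can ignore edges, so $V$ is non-decreasing in both arguments. Let $\ms=\ms(n)$ be the least integer $m$ with $V(\emptyset,m)\ge1/2$. Whenever we discuss thresholds, we assume that $\ms$ is finite and tends to infinity with $n$. An event holds \textbf{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{definition}[Sharp Threshold]
The property $\cP$ has a \textbf{sharp threshold} in the $\D$-process if, for every $\eps>0$,
\[
V(\emptyset,(1+\eps)\ms)=1-o(1)\qquad\text{and}\qquad V(\emptyset,(1-\eps)\ms)=o(1).
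\]
Otherwise, its threshold is \textbf{coarse}.
\end{definition}

When the player has no choice, coarse thresholds are well understood. Friedgut \cite{Fr} proved that a graph property with a coarse threshold is essentially governed by subgraphs of bounded size. Bourgain, in the appendix to \cite{Fr}, and Hatami \cite{Ha} obtained versions which need no symmetry. These theorems show that a threshold is sharp without locating it. This would be especially useful for adaptive processes, where optimal strategies are rarely known.

Sharp thresholds for adaptive processes have been proved in two ways.
\begin{enumerate}
\item One can match a lower bound with an explicit strategy. Krivelevich, Lubetzky and Sudakov \cite{KLS} did this for Hamiltonicity in the Achlioptas process. Akhmejanova and Kupavskii \cite{AK} recently did it for connectivity when the offers are small random stars. In a related direction, Fraiman, Lichev and Mitsche \cite{FLM} gave conditions under which $k$ choices speed up a monotone property by the full factor $k$.
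\item MacRury and Surya \cite{MS} proved a general sufficient condition, \emph{edge-replaceability}, which asks that the loss of any one edge can be repaired in $o(\sqrt{\ms})$ steps. They deduced that perfect matchings and Hamilton cycles have sharp thresholds in the semi-random process.
\end{enumerate}
Repairs are slow when the choice is bounded. For instance, the Achlioptas process needs $\Omega(n)$ steps just to offer an edge at a prescribed vertex. MacRury and Surya asked for tools that work without edge-replaceability. They also pointed out the obstacle to using Friedgut's method: the player's decisions destroy the product structure on which it rests. We overcome this obstacle for all $k$-bounded processes with $k$ fixed.

\subsection{Main result}

A \textbf{rule} assigns to each possible offer $X$ a probability distribution on $X$. The \textbf{uniform rule} picks a uniformly random edge of the offer. Let $\pi$ be the law of the edge that it picks, and let $U_t$ be the sum of $\lfloor t\rfloor$ independent edges with law $\pi$. In the Achlioptas process, $\pi$ is uniform and $U_t$ is the usual random multigraph.

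\begin{definition}[Booster]
A graph $B$ is an \textbf{$(\eps,m)$-booster} for $\cP$ if $V(B,(1+\eps)m)\ge1-\eps$.
\end{definition}

Our main theorem says that small boosters are at least about as likely to appear as the player is to win.

\begin{thm}[Small boosters]\label{thm:main}
For every $k\in\mathbb{N}$ and $\eps>0$ there are $K$ and $m_0$ such that the following holds. Let $\D$ be $k$-bounded, let $\cP$ be monotone increasing, and let $m\ge m_0$. Then
\[
\bP\big[U_{(k+\eps)m}\text{ contains an $(\eps,m)$-booster with at most $K$ edges}\big]\ \ge\ V(\emptyset,m)-\eps .
\]
\end{thm}

No symmetry is assumed, and the edges within an offer may be arbitrarily dependent. The proof works for any finite ground set $E$, such as a set of hyperedges or clauses. For $k=1$, the theorem is a form of the results of Friedgut and Hatami. Those results, applied to the graph of all offered edges in the Achlioptas process, give graphs from which one wins in about $km$ steps. That says nothing about sharpness. The content of Theorem~\ref{thm:main} is that $(1+\eps)m$ steps suffice, and this yields a characterization.

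\begin{thm}[Sharp threshold criterion]\label{thm:criterion}
Fix $k$, and let $\D$ be $k$-bounded. Then $\cP$ has a coarse threshold if and only if there are $\eps>0$, an infinite set of values of $n$, and integers $m=\Theta(\ms)$ such that the following hold along this set.
\begin{enumerate}
\item `Extra steps do not suffice': $V(\emptyset,(1+\eps)m)\le1-\eps$.
\item `A small graph suffices': for every $\gamma>0$ there is $K$ such that, for large $n$, with probability at least $\eps$ the graph $U_{km}$ contains some $B$ with $|B|\le K$ and $V(B,m)\ge1-\gamma$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm:main} rests on the following observation. Suppose that the player already owns a \emph{reserve} of about $k\ell$ random edges. They can then simulate $\ell$ steps of any strategy inside the reserve, without making a move. They can also use about $\ell$ real steps to restore the reserve to its original distribution, independently of the outcome of the simulation. The factor $k$ is therefore paid only once, however many blocks of $\ell$ steps are played. Good luck within a block now becomes a monotone event for the reserve, which has a product distribution. We apply Hatami's theorem to this event, and work backwards through the blocks.

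The same observation shows that very little adaptivity is ever needed.

\begin{thm}[Few changes of rule]\label{thm:rounds}
Fix $k,r\in\mathbb{N}$. For every $k$-bounded $\D$, every monotone increasing $\cP$ and every $m$, there is a strategy which changes its rule at most $r$ times and satisfies $\cP$ within $(1+k/r+o(1))m$ steps with probability at least $V(\emptyset,m)-o(1)$. The error terms tend to $0$ as $m\to\infty$, uniformly in $\D$ and $\cP$.
\end{thm}

\subsection{Application: The Achlioptas Process}

We call $\D$ \textbf{symmetric} if it is invariant under permutations of $[n]$. The Achlioptas process is symmetric, and so is the process of \cite{AK}. A \textbf{graph property} is one which depends only on the isomorphism class of the underlying simple graph. A simple graph $B$ is \textbf{balanced} if no subgraph has a larger ratio of edges to vertices than $e(B)/v(B)$.

\begin{thm}\label{thm:graph}
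Fix $k$, let $\D$ be symmetric and $k$-bounded, and let $\cP$ be a monotone increasing graph property with a coarse threshold. Then there is $\eps>0$ such that for every $\gamma>0$ there is a fixed balanced graph $B$ with the following property. Along an infinite set of values of $n$,
\[
\ms=\Theta\big(n^{2-v(B)/e(B)}\big),
\]
and for some $m=\Theta(\ms)$ we have $V(B,m)\ge1-\gamma$ but $V(\emptyset,(1+\eps)m)\le1-\eps$.
\end{thm}

Bounded choice changes a threshold by at most a constant factor. Thus, knowing the order of magnitude of the threshold in $G(n,p)$ is often enough to prove sharpness under optimal play. Recall that $F$ is \textbf{strictly $1$-balanced} if $e(H)/(v(H)-1)<e(F)/(v(F)-1)$ for all proper subgraphs $H$ with $v(H)\ge2$.

\begin{cor}\label{cor:examples}
Fix $k$. In every symmetric $k$-bounded process, and in particular in the Achlioptas process, each of the following has a sharp threshold:
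\begin{enumerate}
\item containing a $K_r$-factor for fixed $r\ge 2$, or more generally an $F$-factor for a fixed strictly $1$-balanced $F$ (where $v(F)$ divides $n$);
\item containing a copy of any given spanning tree of bounded maximum degree;
\item having diameter at most $d$, for fixed $d\ge2$;
\item every monotone increasing graph property with $\ms\ge n^{2-o(1)}$.
\end{enumerate}
\end{cor}

The first item is the analogue, for the Achlioptas process, of Question~1 in \cite{MS}. The last extends the qualitative form of the Friedgut--Kalai theorem \cite{FK}.

MacRury and Surya \cite[Section 4]{MS} suggested that Friedgut's dichotomy between local and global properties also holds in the semi-random process. We show that it does not. The following property has a coarse threshold, although no fixed graph is of any real help.

\begin{thm}\label{thm:semi}
In the semi-random graph process, let $\cP$ be the property of containing a cycle of length at least $n^{1/4}$.
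\begin{enumerate}
\item For every $c>0$, we have $1-e^{-c^2/2}-o(1)\le V(\emptyset,c\sqrt n)\le1-e^{-c^2}+o(1)$.
\item For every fixed graph $B$ and every $m=O(\sqrt n)$, we have $V(B,m)\le V(\emptyset,m+O(n^{1/4}))+o(1)$.
\end{enumerate}
\end{thm}

Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:rounds}. In Section~\ref{sec:static} we derive the form of Hatami's theorem that we use. Section~\ref{sec:thresholds} contains the proofs of the results on thresholds, and Section~\ref{sec:conclusion} has some open problems.

\section{Proving Theorem \ref{thm:main}}\label{sec:main}

Let $\D$ be $k$-bounded. A rule applied to a fresh offer $X$ produces a random edge. Let $\cQ$ be the set of all laws on $E$ which arise in this way. Rules can be mixed, so $\cQ$ is convex. It contains $\pi$, and every $q\in\cQ$ satisfies
\begin{equation}\label{eq:dom}
q(e)\le\bP[e\in X]\le k\,\bE\big[\mathbf{1}_{[e\in X]}/|X|\big]=k\pi(e)\qquad\text{for all }e\in E.
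\end{equation}
This is our only use of $k$-boundedness. (The same description of a rule by a bounded density is used for balanced allocations in \cite{AGL}.) Since $V(G,t+1)=\max_{q\in\cQ}\sum_eq(e)V(G+e,t)$, there is an optimal strategy whose rule in each step is determined by the edges chosen earlier. We always take optimal strategies to be of this form.

For $\nu:E\to[0,\infty)$, let $R(\nu)$ be the random graph in which the multiplicities of the edges are independent, that of $e$ being $\Po(\nu(e))$. Independent copies of $R(\nu)$ and $R(\nu')$ add up to a copy of $R(\nu+\nu')$. If $q$ is a probability distribution, then $R(sq)$ is a sum of $\Po(s)$ independent edges with law $q$. We abbreviate $R(x\pi)$ to $R_x$. Whenever one of these symbols appears inside a probability or an expectation, it denotes a copy independent of everything else.

\begin{proposition}\label{prop:sprinkle}
Let $q\in\cQ$, $s\ge0$ and $h>0$, and let $t,u\ge0$ be integers with $u\ge s+h$. Then for every $G$,
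\[
V(G,t+u)\ge\bE\,V(G+R(sq),t)-s/h^2 .
\]
\end{proposition}

\begin{proof}
Use a rule with law $q$ for $u$ steps, and then play optimally. The first $u$ edges can be coupled to contain $R(sq)$ unless $\Po(s)>u$. By Chebyshev's inequality, this has probability at most $s/h^2$.
\end{proof}

\subsection{Reducing Theorem \ref{thm:main} to an Induction over Blocks}

Fix $r\in\mathbb{N}$, the number of blocks. For a large integer $h$, set
\begin{equation}\label{eq:param}
\ell:=rh,\qquad L:=\ell+5h,\qquad \lambda:=k(\ell+h),\qquad \beta:=\frac{1}{4kr^2}.
\end{equation}
A block of $\ell$ steps will be imitated in $L$ steps, using a reserve distributed as $R_\lambda$. Define $\varphi_0:=0$ and $\varphi_{j+1}:=(1+\beta)(\varphi_j+\lambda)$. Since $\lambda+h\le3krh$ and $(1+\beta)^r\le1+1/r$, we have
\begin{equation}\label{eq:beta}
(1+\beta)(\lambda+h)\le\lambda+2h\qquad\text{and}\qquad \varphi_r\le(1+\beta)^rr\lambda\le k(r+1)^2h.
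\end{equation}
Let
\[
W_j(G):=\bE\,V(G+R_\lambda,\,jL).
\]
This is the win probability of a player who owns $G$ and a fresh reserve, and who has time for $j$ blocks. Until the end of Section~\ref{sec:together}, $o(1)$ denotes a term which tends to $0$ as $h\to\infty$, at a rate depending only on $k$ and $r$.

\begin{lemma}[Block induction]\label{lem:blocks}
For every $0\le j\le r$ and $\gamma\in(0,1)$ there are $K$ and $h_0$, depending only on $k,r,j,\gamma$, such that for all $h\ge h_0$ and every graph $G$,
\[
\bP\big[R_{\varphi_j}\text{ contains some $B$ with $|B|\le K$ and }W_j(G+B)\ge1-\gamma\big]\ \ge\ V(G,j\ell)-\gamma .
\]
\end{lemma}

We first deduce the main theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps<1$. Let $r:=\lceil16k/\eps\rceil$ and $h:=\lceil m/r^2\rceil$, so that $m\le r\ell=r^2h\le m+r^2$. Apply Lemma~\ref{lem:blocks} with $j=r$, $G=\emptyset$ and $\gamma=\eps/2$. With probability at least $V(\emptyset,m)-\eps/2$, the graph $R_{\varphi_r}$ contains some $B$ with $|B|\le K$ and $W_r(B)\ge1-\eps/2$. For any such $B$, Proposition~\ref{prop:sprinkle} with $q=\pi$ gives
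\[
V(B,\,rL+\lambda+h)\ge W_r(B)-o(1)\ge1-\eps
\]
when $m$ is large. Moreover,
\[
rL+\lambda+h\le(r^2+8kr)h\le(1+\eps/2)(m+r^2)\le(1+\eps)m ,
\]
so $B$ is an $(\eps,m)$-booster. Finally, by \eqref{eq:beta}, with probability $1-o(1)$ we have
\[
|R_{\varphi_r}|\le\varphi_r+h\le(kr^2+4kr)h\le(k+\eps/4)(m+r^2)\le(k+\eps)m .
\]
Hence $U_{(k+\eps)m}$ can be coupled to contain $R_{\varphi_r}$ with probability at least $1-\eps/2$.
\end{proof}

\subsection{Proving Lemma \ref{lem:blocks}}

The proof has three parts.
\begin{enumerate}
\item `Simulating a block': We find the edges chosen in $\ell$ steps of optimal play inside a copy of $R_\lambda$, in such a way that the unused edges still have a Poisson distribution.
\item `Refilling the reserve': The intensity missing from the unused edges is a multiple of a law in $\cQ$, so a single rule restores it in about $\ell$ steps.
\item `Extracting a booster': A successful block followed by a small booster now implies a monotone event in a product space. We replace this event by a small graph.
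\end{enumerate}

\subsubsection{Simulating a Block}

Consider $\ell$ steps of a strategy in which the edge $y_i$ has conditional law $q_i\in\cQ$, where $q_i$ is a function of $y_1,\dots,y_{i-1}$. Write $A:=y_1+\dots+y_\ell$. The construction below is the standard representation of a process by Poisson clocks, known in this form as the method of soft local times \cite{PT}. It does not require the choices in \eqref{eq:param}.

\begin{lemma}\label{lem:clocks}
Let $\lambda>0$. One can construct, on a common probability space, the edges $y_1,\dots,y_\ell$, a graph $Z\sim R_\lambda$, and i.i.d.\ exponential variables $\xi_1,\dots,\xi_\ell$ of mean $1$ which are independent of $(y_i)_{i\le\ell}$, such that the following holds. Put
\[
s:=\sum_{i\le\ell}\xi_i,\qquad \nu:=\sum_{i\le\ell}\xi_iq_i,\qquad \cH:=\sigma\big((y_i,\xi_i)_{i\le\ell}\big).
\]
On the event $\{ks\le\lambda\}$, the conditional law of $Z$ given $\cH$ is that of $A+R(\lambda\pi-\nu)$.
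\end{lemma}

\begin{proof}
Take independent rate one Poisson processes $(\Pi_e)_{e\in E}$ on $(0,\infty)$. Let $Z$ contain $|\Pi_e\cap(0,\lambda\pi(e)]|$ copies of $e$. Each edge has a pointer on its own half-line, initially at $0$. In step $i$, move the pointer of every $e$ to the right at speed $q_i(e)$, until some pointer reaches a new point of its process. Let $\xi_i$ be the time this takes, and let $y_i$ be the edge to which that pointer belongs.

We claim that, given $(y_{i'},\xi_{i'})_{i'\le i}$, the points strictly to the right of the pointers form independent rate one Poisson processes. This is clear for $i=0$. If it holds for $i-1$, then the times at which the moving pointers would meet points form independent Poisson processes of rates $q_i(e)$. These rates sum to $1$. Given the past, $\xi_i$ is therefore exponential of mean $1$, the edge $y_i$ has law $q_i$, and the two are independent. The strong Markov property gives the claim for $i$. As $q_i$ depends only on the earlier edges, the variables $y_i$ and $\xi_i$ have the stated joint law.

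After $\ell$ steps, the pointer of $e$ is at $\nu(e)$, and $|\Pi_e\cap(0,\nu(e)]|$ is the multiplicity of $e$ in $A$. If $ks\le\lambda$, then \eqref{eq:dom} gives $\nu(e)\le\lambda\pi(e)$ for every $e$. The other edges of $Z$ come from the intervals $(\nu(e),\lambda\pi(e)]$, and so the lemma follows from the claim.
\end{proof}

\subsubsection{Refilling the Reserve}

We now take $\lambda=k(\ell+h)$, so that the event in Lemma~\ref{lem:clocks} is $\{s\le\ell+h\}$. By Chebyshev's inequality,
\begin{equation}\label{eq:s}
\bP[s>\ell+h]\le\ell/h^2 .
\end{equation}

\begin{lemma}\label{lem:refill}
On the event $\{s\le\ell+h\}$, for every graph $H$ and every integer $t\ge0$,
\[
\bE\big[V(H+Z,\,t+\ell+2h)\mid\cH\big]\ \ge\ \bE\big[V(H+A+R_\lambda,\,t)\mid\cH\big]-\frac{\ell+h}{h^2}.
\]
\end{lemma}

\begin{proof}
The law $\nu/s$ is a convex combination of $q_1,\dots,q_\ell$, and so it lies in $\cQ$. For fixed values of $Z$ and $\nu$, Proposition~\ref{prop:sprinkle} gives
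\[
V(H+Z,\,t+\ell+2h)\ge\bE\,V(H+Z+R(\nu),t)-(\ell+h)/h^2 .
\]
Now average over $Z$ given $\cH$. By Lemma~\ref{lem:clocks}, $Z+R(\nu)$ is distributed as $A+R(\lambda\pi-\nu)+R(\nu)$, that is, as $A+R_\lambda$.
\end{proof}

\subsubsection{Extracting a Booster}\label{sec:together}

The last ingredient involves no player. We prove it in Section~\ref{sec:static}.

\begin{lemma}\label{lem:static}
For all $\beta,\eta\in(0,1)$ there is $K$ such that the following holds. Let $E$ be finite, let $\mu:E\to[0,\infty)$, and let $\cL$ be an increasing family of multisets on $E$. Call $B$ \textbf{good} if $|B|\le K$ and $\bP[B+R((1+\beta)\mu)\in\cL]\ge1-\eta$. If $Z\sim R(\mu)$ and $Z'\sim R(\beta\mu)$ are independent, then
\[
\bP[Z\in\cL\text{ and }Z+Z'\text{ contains no good }B]\le\eta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
We use induction on $j$. If $j=0$, then either $V(G,0)=0$, or else $G\in\cP$ and we may take $B=\emptyset$.

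Suppose that the lemma holds for some $j<r$, and fix $\gamma$ and $G$. Let $K_1\ge1$ be an integer bound given by the inductive hypothesis for $\gamma_1:=\gamma^2/32$. Set
\[
v:=V(G,(j+1)\ell),\qquad t:=jL+\ell+2h,\qquad \cL:=\{H:V(G+H,t)\ge1-\gamma/4\}.
\]
The family $\cL$ is increasing, and it is not random. We assume throughout that $h$ is large in terms of $k,r,j,\gamma$.

\medskip\noindent\emph{Step 1: The reserve together with a few edges lies in $\cL$.}
Apply Lemma~\ref{lem:clocks} to the first $\ell$ steps of an optimal strategy for $V(G,(j+1)\ell)$. Then $\bE\,V(G+A,j\ell)=v$. Let $F\sim R_{\varphi_j}$ be independent of this construction. Let $\mathcal{E}$ be the event that $s\le\ell+h$ and that $F$ contains some $B$ with
\[
|B|\le K_1\qquad\text{and}\qquad W_j(G+A+B)\ge1-\gamma_1 .
\]
Apply the inductive hypothesis to $G+A$ for each value of $A$. Together with \eqref{eq:s}, this gives $\bP[\mathcal{E}]\ge v-2\gamma_1$.

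The event $\mathcal{E}$ is determined by $\cH$ and $F$. When it holds, choose $B$ as a function of $A$ and $F$. Since $F$ is independent of $(\cH,Z)$, Lemma~\ref{lem:refill} with $H=G+B$ shows that on $\mathcal{E}$,
\[
\bE\big[V(G+B+Z,t)\mid\cH,F\big]\ge W_j(G+A+B)-o(1)\ge1-2\gamma_1 .
\]
By Markov's inequality, the conditional probability that $Z+B\notin\cL$ is at most $8\gamma_1/\gamma=\gamma/4$. Therefore
\begin{equation}\label{eq:step1}
\bP\big[Z+B\in\cL\text{ for some }B\subseteq F\text{ with }|B|\le K_1\big]\ge v-\gamma/2 .
\end{equation}
This event no longer refers to the simulation. It concerns only the independent Poisson graphs $Z$ and $F$.

\medskip\noindent\emph{Step 2: Passing to a small graph.}
The player cannot afford to acquire a graph as dense as $F$, so we cut $F$ into thin layers. The ratio $\varphi_j/h$ depends only on $k,r,j$. We can thus fix an integer $c\ge K_1$, independent of $h$, with $K_1\varphi_j/c\le h$. Write $F=F_1+\dots+F_c$, where the $F_i$ are independent copies of $R_{\varphi_j/c}$. Take further independent graphs $Z'\sim R_{\beta\lambda}$ and $F_i'\sim R_{\beta\varphi_j/c}$. For each $I\subseteq[c]$ of size $K_1$, put
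\[
Z_I:=Z+\sum_{i\in I}F_i\qquad\text{and}\qquad Z_I':=Z'+\sum_{i\in I}F_i'.
\]
These are independent copies of $R_z$ and $R_{\beta z}$, where $z:=\lambda+K_1\varphi_j/c\le\lambda+h$. If the event in \eqref{eq:step1} holds, then $B$ lies within some $K_1$ layers, and so $Z_I\in\cL$ for some $I$.

Apply Lemma~\ref{lem:static} to each pair $(Z_I,Z_I')$, with $\mu=z\pi$ and $\eta:=\gamma/\big(4\binom{c}{K_1}\big)$. The resulting bound $K$ depends only on $k,r,j,\gamma$. By a union bound over $I$, with probability at least $v-3\gamma/4$, the graph
\[
Z+Z'+\sum_{i\le c}(F_i+F_i')\ \sim\ R_{\varphi_{j+1}}
\]
contains some $B'$ with $|B'|\le K$ and $\bP[B'+R_{(1+\beta)z}\in\cL]\ge1-\gamma/4$.

\medskip\noindent\emph{Step 3: Every such $B'$ has the required value.}
By \eqref{eq:beta}, $(1+\beta)z\le\lambda+2h$, so $\bP[B'+R_{\lambda+2h}\in\cL]\ge1-\gamma/4$. Also $(j+1)L=t+3h$. Using Proposition~\ref{prop:sprinkle} to add a copy of $R_{2h}$ in $3h$ steps, we get
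\[
W_{j+1}(G+B')\ge\bE\,V(G+B'+R_{\lambda+2h},\,t)-o(1)\ge(1-\gamma/4)^2-o(1)\ge1-\gamma .
\]
This completes the induction.
\end{proof}

\subsection{Proving Theorem \ref{thm:rounds}}

\begin{proof}
Let $\ell:=\lceil m/r\rceil$, $h:=\lceil\ell^{2/3}\rceil$ and $\lambda:=k(\ell+h)$, and fix an optimal strategy for $V(\emptyset,r\ell)$. We play in phases $0,1,\dots,r$, using one rule in each. After phase $j$, the player's graph will contain $A_1+\dots+A_j+Z_j$. Up to an error of $o(1)$ in total variation, $A_1,\dots,A_j$ will be the first $j$ blocks of the optimal strategy, and $Z_j$ will be an independent copy of $R_\lambda$.

In phase $0$, the player uses the uniform rule for $\lambda+h$ steps, and takes $Z_0$ to be the first $\Po(\lambda)$ edges. At the start of phase $j\ge1$, consider Lemma~\ref{lem:clocks} for the $j$th block of the optimal strategy. Using private randomness, the player samples $(y_i,\xi_i)_{i\le\ell}$ from its conditional law given $Z=Z_{j-1}$. This defines $A_j$, $s$ and $\nu$. If $s\le\ell+h$, then $A_j\subseteq Z_{j-1}$. The player then uses a rule with law $\nu/s$ for $\ell+2h$ steps, and forms $Z_j$ by adding the first $\Po(s)$ new edges to $Z_{j-1}-A_j$. Given the simulation, $Z_j$ is distributed as $R(\lambda\pi-\nu)+R(\nu)\sim R_\lambda$, as required.

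A phase fails only if $s>\ell+h$, or if its Poisson variable exceeds its length. This has probability $O(\ell/h^2)=o(1)$. The total number of steps is $\lambda+h+r(\ell+2h)=(1+k/r+o(1))m$.
\end{proof}

\section{On Boosters in Poisson Random Graphs}\label{sec:static}

In this section we prove Lemma~\ref{lem:static}. Let $x\in\{0,1\}^N$ have independent coordinates, each equal to $1$ with probability $p$. The \textbf{total influence} $I_p(f)$ of $f:\{0,1\}^N\to\{0,1\}$ is the sum over $i$ of the probability that resampling $x_i$ changes $f(x)$. If $f$ is increasing, then the Margulis--Russo formula states that
\begin{equation}\label{eq:russo}
I_p(f)=2p(1-p)\frac{d}{dp}\bP_p[f(x)=1].
\end{equation}

\begin{thm}[Hatami {\cite[Theorem 2.8 and Remark 2.9]{Ha}}]\label{thm:hatami}
For all $C,\alpha>0$ there is $K_0$ such that the following holds whenever $p\le1/2$ and $I_p(f)\le C$. There are increasing functions $J_S:\{0,1\}^S\to\{0,1\}$, for $S\subseteq[N]$, such that the set $J(x):=\bigcup\{S:J_S(x_S)=1\}$ satisfies $\bE|J(x)|\le K_0$, and some $\{0,1\}$-valued function $g$ of the pair $(J(x),x_{J(x)})$ satisfies $\bP[f\ne g]\le\alpha$.
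\end{thm}

The correlation argument below is the one used in the proof of \cite[Corollary 2.10]{Ha}. We apply it to almost all winning outcomes, instead of to just one.

\begin{proof}[Proof of Lemma \ref{lem:static}]
We first pass to a discrete cube. For small $p>0$, give each $e\in E$ its own $\lfloor\mu(e)/p\rfloor$ coordinates, and let $N$ be the total number. For $x\in\{0,1\}^N$, let $M(x)$ contain one copy of $e$ for each coordinate of $e$ that equals $1$. Let $(x^u)_{u\in[0,1]}$ be the usual monotone coupling of the product measures of density $u$. As $p\to0$, the pair $(M(x^p),M(x^{(1+\beta)p}))$ converges in total variation to $(Z,Z+Z')$. Fix $p\le1/4$ for which the distance is at most $\eta/4$.

Let $f(x):=\mathbf{1}_{[M(x)\in\cL]}$, an increasing function. By \eqref{eq:russo} and the mean value theorem, there is $u\in[p,(1+\beta)p]$ with $I_u(f)\le4/\beta$. Apply Theorem~\ref{thm:hatami} at density $u$, with $C=4/\beta$ and $\alpha=\eta^2/8$, and let $K:=4K_0/\eta$. Write $x=x^u$.

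An \textbf{atom} is a non-empty event of the form $\{J(x)=S,\ x_S=y\}$. Call it \textbf{winning} if the conditional probability $a$ that $f(x)=1$ is at least $1-\eta/2$. The function $g$ is constant on each atom. On an atom that is not winning, it therefore differs from $f$ with conditional probability at least $\min(a,1-a)\ge a\eta/2$. Summing over these atoms,
\[
\bP[f(x)=1\text{ and the atom of $x$ is not winning}]\le2\alpha/\eta=\eta/4 .
\]
By Markov's inequality, we also have $\bP[|J(x)|>K]\le\eta/4$.

Now consider a winning atom $\{J(x)=S,\ x_S=y\}$ with $|S|\le K$. Let $B$ be the multiset given by the ones of $y$. We claim that $B$ is good. Since the atom is non-empty, $S$ is a union of sets $T\subseteq S$ with $J_T(y_T)=1$. Hence $J(y,w)\supseteq S$ for every $w\in\{0,1\}^{[N]\setminus S}$. As each $J_T$ is increasing, the event $\{w:J(y,w)=S\}$ is decreasing. Harris' inequality then gives
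\[
\bP_w[f(y,w)=1]\ge\bP_w[f(y,w)=1\mid J(y,w)=S]\ge1-\eta/2 .
\]
For a fresh sample $\tilde x$ of density $u$, the graph $B+M(\tilde x)$ contains $M(y,\tilde x_{[N]\setminus S})$. It thus lies in $\cL$ with probability at least $1-\eta/2$. Raising the density to $(1+\beta)p$ and returning to the Poisson model, we get $\bP[B+R((1+\beta)\mu)\in\cL]\ge1-3\eta/4$. This proves the claim.

If $M(x^p)\in\cL$, then $f(x)=1$. Outside an event of probability $\eta/2$, this implies that $M(x)$, and hence $M(x^{(1+\beta)p})$, contains a good $B$. Passing to $(Z,Z+Z')$ adds at most $\eta/4$ to the exceptional probability.
\end{proof}

\section{Proving Theorems \ref{thm:criterion}, \ref{thm:graph} and \ref{thm:semi}}\label{sec:thresholds}

In this section, asymptotics are again as $n\to\infty$.

\subsection{Characterizing Coarse Thresholds}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that the threshold is coarse. Then for some $\delta\in(0,1/2)$ and infinitely many $n$, either $V(\emptyset,(1+\delta)\ms)\le1-\delta$ or $V(\emptyset,(1-\delta)\ms)\ge\delta$. Take $t:=\ms$ in the first case, and $t:=\lfloor(1-\delta)\ms\rfloor$ in the second. By the definition of $\ms$, in both cases
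\[
V(\emptyset,t)\ge\delta\qquad\text{and}\qquad V(\emptyset,(1+\delta)t)\le1-\delta .
\]
Let $\eps:=\delta/3$ and $m:=\lfloor(1+\eps)t\rfloor$. Condition~1 holds because $(1+\eps)^2\le1+\delta$. Given $\gamma$, apply Theorem~\ref{thm:main} at time $t$, with accuracy $\eps':=\min(\gamma,\eps/2)$. Every $(\eps',t)$-booster $B$ has $V(B,m)\ge1-\gamma$. Also $\delta-\eps'\ge\eps$, and $(k+\eps')t\le km$ for large $n$. This gives condition~2.

Conversely, suppose that both conditions hold, and take $K$ for $\gamma=1/2$. The edges of $U_{km}$ are exchangeable, so for large $n$ its first $\lfloor\eps m/2\rfloor$ edges contain a suitable $B$ with probability at least $\eps(\eps/(3k))^K$. The player can obtain these edges with the uniform rule, and then play optimally. Hence $V(\emptyset,(1+\eps/2)m)=\Omega(1)$ along our set of values of $n$. If the threshold were sharp, this would force $(1+\eps/2)m\ge(1-o(1))\ms$. We would then have $V(\emptyset,(1+\eps)m)=1-o(1)$, contrary to condition~1.
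\end{proof}

\subsection{Graph Properties}

We now assume that $\D$ is symmetric and that $\cP$ is a graph property. Then $\pi$ is uniform, and $V(B,t)$ depends only on the isomorphism class of the simple graph underlying $B$. The simple graph underlying $R_x$ is the binomial random graph with edge probability $1-\exp(-x/\binom n2)$.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Take $\eps$, $m$ and the set of values of $n$ from Theorem~\ref{thm:criterion}. We may assume that $\gamma<\eps$, and we apply condition~2 with $\gamma/2$. Up to isolated vertices, there are finitely many isomorphism classes of simple graphs with at most $K$ edges. After passing to a subsequence, there is thus a fixed simple graph $B_1$ such that $V(B_1,m)\ge1-\gamma/2$, and $U_{km}$ contains a copy of $B_1$ with probability $\Omega(1)$. By condition~1, $B_1$ has an edge. Let $\rho$ be the maximum of $e(H)/v(H)$ over its subgraphs $H$. Put $p:=\min(m/n^2,1)$ and $u:=\lfloor\eps m/3\rfloor$.

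We use a standard extension estimate. Let $B_0$ be an induced subgraph of $B_1$, possibly with no vertices, and suppose that
\begin{equation}\label{eq:ext}
\Phi_H:=n^{v(H)-v(B_0)}p^{e(H)-e(B_0)}\to\infty\quad\text{for all induced $H$ with }B_0\subsetneq H\subseteq B_1 .
\end{equation}
Then w.h.p.\ the edges of $U_u$ extend a given copy of $B_0$ to a copy of $B_1$. Indeed, $U_u$ can be coupled to contain $R_{u/2}$ w.h.p., and the latter has independent edges of probability $\Theta(p)$. In this graph, the variance of the number of extensions, divided by the square of its mean, is $O(\sum_H1/\Phi_H)=o(1)$. So \eqref{eq:ext} implies that
\begin{equation}\label{eq:B0}
V(B_0,m+u)\ge1-\gamma/2-o(1).
\end{equation}

The first moment bound for a densest subgraph of $B_1$ gives $p=\Omega(n^{-1/\rho})$. If $pn^{1/\rho}\to\infty$ along a subsequence, then \eqref{eq:ext} holds there with $B_0$ empty, and \eqref{eq:B0} contradicts condition~1. Hence $p=\Theta(n^{-1/\rho})$, and so $\ms=\Theta(n^{2-1/\rho})$.

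Among the subgraphs of $B_1$ with ratio $\rho$, let $B$ be one with the most vertices. It is balanced and induced. Every induced $H\supsetneq B$ has $e(H)<\rho v(H)$. For $B_0=B$, we therefore have $\Phi_H=\Theta(n^{v(H)-e(H)/\rho})\to\infty$. By \eqref{eq:B0}, $V(B,m+u)\ge1-\gamma$ for large $n$. Since $(1+\eps/3)(m+u)\le(1+\eps)m$, the theorem holds with $m+u$ and $\eps/3$ in place of $m$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Let $m^\circ$ be the least $m$ with $\bP[U_m\in\cP]\ge1/2$. We first check that
\[
\ms\le m^\circ\le64k\ms .
\]
The uniform rule gives the first inequality. For the second, apply Lemma~\ref{lem:clocks} to an optimal strategy with $\ell=\ms$ and $\lambda=2k\ms$. The events $\{A\in\cP\}$ and $\{s\le2\ell\}$ are independent, and each has probability at least $1/2$. So $\bP[R_\lambda\in\cP]\ge1/4$, and $\bP[R_{8\lambda}\in\cP]\ge1-(3/4)^8>3/4$. Since $\bP[|R_{8\lambda}|>32\lambda]\le1/4$, we get $m^\circ\le32\lambda$.

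It follows that if $\cP$ has threshold $p=o(1)$ in $G(n,p)$, then $\ms=\Theta(n^2p)$. The thresholds of the first three properties are
\[
n^{-(v(F)-1)/e(F)}(\log n)^{1/e(F)},\qquad n^{-1}\log n,\qquad n^{1/d-1}(\log n)^{1/d},
\]
by theorems of Johansson, Kahn and Vu \cite{JKV}, Montgomery \cite{Mo} and Bollob\'as \cite{Bo}, respectively. Thus in none of the four cases is $\ms=\Theta(n^{a})$ along a subsequence, for a constant $a<2$. The result follows from Theorem~\ref{thm:graph}.
\end{proof}

\subsection{The Dichotomy Fails for Unbounded Choice}

As is customary, we call the random vertex offered in a step of the semi-random process a \textbf{square}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $g:=\lceil n^{1/4}\rceil$, and first let $m=\lfloor c\sqrt n\rfloor$. For the lower bound, the player starts a path at any vertex, and attaches each new square to the end of the path. The first time that a square lands on the path, they join it to the farther endpoint. If the path has at least $2g$ vertices by then, this closes a cycle of length at least $g$. A square lands on the path within the first $2g$ steps with probability $O(g^2/n)=o(1)$. No square lands on it within $m$ steps with probability $\prod_{t\le m}(1-t/n)=e^{-c^2/2}+o(1)$.

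For the upper bound, an edge added at an isolated square creates no cycle. After $t$ steps, at most $2t$ vertices are not isolated. Under any strategy, the graph is therefore a forest after $m$ steps with probability at least $\prod_{t<m}(1-2t/n)=e^{-c^2}+o(1)$.

For the second part, let $b:=v(B)$. W.h.p.\ the first $bg$ squares $u_1,\dots,u_{bg}$ are distinct, and the player joins them into a path $P$ in this order. Call $u_g,u_{2g},\dots,u_{bg}$ \textbf{marked}. The player imagines a copy of $B$ on the marked vertices. For the next $m$ steps they ignore $P$ and follow an optimal strategy for this copy. Let $\Gamma$ be the graph of the edges played in these steps. Given the marked vertices, the other vertices of $P$ are uniformly distributed and independent of $\Gamma$. So $\Gamma$ touches one of them with probability $O(gm/n)=o(1)$.

Suppose that it does not, and that $B+\Gamma$ has a cycle $C$ of length at least $g>b$. If $C$ uses no edge of $B$, then the player owns $C$. Otherwise, $C$ has at least two marked vertices and at least one unmarked vertex. It then contains a path between two distinct marked vertices whose interior is non-empty and unmarked. This path lies in $\Gamma$, and its interior avoids $P$. Together with the segment of $P$ between its ends, it forms a cycle of length at least $g$. Hence $V(\emptyset,m+bg)\ge V(B,m)-o(1)$.
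\end{proof}

\begin{remark}
Theorem~\ref{thm:main} fails as soon as $k=k(n)\to\infty$, however slowly. Let $w\to\infty$ slowly, with $N:=2^w\le k$. Fix distinct edges $a_{ij}$ and $b_i$, for $i\in[N]$ and $j\in[w]$. Let $\D$ be uniform on $M:=Nw+1$ offers, namely the singletons $\{a_{ij}\}$ and the set $\{b_1,\dots,b_N\}$. Let $\cP$ be the property of containing $a_{i1},\dots,a_{iw}$ and $b_i$ for some $i$.

Since $1-1/e>1/2$, w.h.p.\ some row $a_{i1},\dots,a_{iw}$ is complete after $M$ steps. Thus $V(\emptyset,2M)\ge1-1/e-o(1)$. Now let $B$ have bounded size. With probability $e^{-4}-o(1)$, the large offer does not occur in $4M$ steps. The player can then win only by completing one of the boundedly many rows $i$ with $b_i\in B$, which has probability $o(1)$. Hence $V(B,4M)\le1-e^{-4}+o(1)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that when the offers are bounded, coarse thresholds under optimal play have the same cause as they do in $G(n,p)$. If the threshold is a rational power of $n$, then small boosters must still be ruled out by a separate argument. This may be harder than in $G(n,p)$, because the player knows where the booster lies.

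\begin{question}
Does the property of not being $3$-colourable have a sharp threshold in the Achlioptas process?
\end{question}

Here $\ms=\Theta(n)$, so by Theorem~\ref{thm:graph} it suffices to rule out boosters all of whose components are unicyclic.

Our results concern a player who wants to satisfy $\cP$, and they do not carry over to one who wants to avoid it. For example, suppose that a player with two choices tries to keep an isolated vertex. By protecting a single vertex, they survive $cn^2$ steps with probability $e^{-4c}+o(1)$. On the other hand, while there are $s$ isolated vertices, each step destroys one with probability $\Omega(s^2/n^2)$. As $\sum_s s^{-2}$ converges, they also lose within $cn^2$ steps with probability $\Omega(1)$, for every $c>0$. It would be interesting to find the right criterion for such games.

Finally, the counterexample in Theorem~\ref{thm:semi} lives at the scale $\sqrt n$, whereas the semi-random process is mostly studied at the linear scale.

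\begin{question}
Does every monotone increasing graph property with $\ms=\Theta(n)$ have a sharp threshold in the semi-random graph process?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} M. Akhmejanova and A. Kupavskii. Between the semi-random process and $G(n,p)$. arXiv:2610.33854, 2026.

\bibitem{AGL} N. Alon, O. Gurel-Gurevich and E. Lubetzky. Choice-memory tradeoff in allocations. \emph{Ann. Appl. Probab.} 20, 2010.

\bibitem{BHKPSS} O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojakovi\'c. Semi-random graph process. \emph{Random Structures \& Algorithms} 56, 2020.

\bibitem{BF} T. Bohman and A. Frieze. Avoiding a giant component. \emph{Random Structures \& Algorithms} 19, 2001.

\bibitem{Bo} B. Bollob\'as. The diameter of random graphs. \emph{Trans. Amer. Math. Soc.} 267, 1981.

\bibitem{FLM} N. Fraiman, L. Lichev and D. Mitsche. On the power of choice for Boolean functions. arXiv:2109.13079, 2021.

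\bibitem{Fr} E. Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem (with an appendix by J. Bourgain). \emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem{FK} E. Friedgut and G. Kalai. Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.} 124, 1996.

\bibitem{Ha} H. Hatami. A structure theorem for Boolean functions with small total influences. \emph{Ann. of Math.} 176, 2012. Numbering as in arXiv:1008.1021.

\bibitem{JKV} A. Johansson, J. Kahn and V. Vu. Factors in random graphs. \emph{Random Structures \& Algorithms} 33, 2008.

\bibitem{KLS} M. Krivelevich, E. Lubetzky and B. Sudakov. Hamiltonicity thresholds in Achlioptas processes. \emph{Random Structures \& Algorithms} 37, 2010.

\bibitem{MS} C. MacRury and E. Surya. Sharp thresholds in adaptive random graph processes. \emph{Random Structures \& Algorithms} 64, 2024.

\bibitem{Mo} R. Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356, 2019.

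\bibitem{PT} S. Popov and A. Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2015.

\end{thebibliography}

\end{document}
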